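\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\begin{document}

\title{Exact shift and width of the light emission from a quantum wire
with contact electron-hole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the mean shift and the width of the luminescence of a
one-dimensional electron-hole gas with equal masses and contact attraction,
at any density and temperature. The spectrum is summed over momentum, and
energies are measured from the free exciton dispersion. Its first and second
moments follow from the inverse Gaudin matrix, and the third diverges. At zero
temperature the mean shift is cubic in the density. Up to $na_B=0.4$ it is
smaller than $0.13$ binding energies, while the mean band gap falls by $1.6$.
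\end{abstract}

\maketitle

The luminescence of a GaAs quantum wire hardly moves when the pair density is
raised from the excitonic regime to that of a plasma~\cite{amb,yoshita}.
Tassone and Piermarocchi explained this with a minimal model, in which spinless
electrons and holes of equal mass attract through a contact potential. Solving
it numerically in the self-consistent ladder approximation (SCLA), they found
an almost fixed emission peak together with a large band gap renormalization
(BGR)~\cite{TP,PT}. Other calculations have included the Coulomb tail and
dynamical screening~\cite{DSW}, or combined screening with the
T-matrix~\cite{YA}. All these treatments select a class of diagrams, and their
error is uncontrolled when the excitons overlap. The minimal model, however, is
the attractive Gaudin-Yang gas~\cite{GY}. Its thermodynamics is known
exactly~\cite{taka,GBL}, and so is its total emitted intensity, which is
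proportional to Tan's contact~\cite{contact}. Its spectra have been studied
with the T-matrix~\cite{tajima} and with low-energy field theory~\cite{cui}.
We know of no exact result for the position or the width of its emission at
general density and temperature. In this work we obtain both for the
momentum-summed spectrum, and prove that a nearly fixed mean emission energy
coexists with a large mean BGR. We use the idea that higher conserved charges
determine local correlations, which was applied to the Bose gas in
Ref.~\cite{CSZ}. We also use the relation between the Gaudin matrix and
generalized currents~\cite{BPP}, the boost and bilocal deformations of
integrable models~\cite{deform}, and the factorization of products of charges
and currents~\cite{TT}. The closest method is Fukai's calculation of static
correlations in spin chains~\cite{fukai}. The identities needed for the wire
are derived below from the wave function.

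We take $\hbar=2m=1$ and a ring of length $L$, with
\begin{equation}
H=\int dx\left[\partial\psi_e^\dagger\partial\psi_e
+\partial\psi_h^\dagger\partial\psi_h
-2c\,\psi_e^\dagger\psi_h^\dagger\psi_h\psi_e\right],\qquad c>0 .
\end{equation}
The exciton has binding energy $E_b=c^2/2$, radius $a_B=2/c$ and dispersion
$-E_b+k^2/2$. The Hamiltonian of Ref.~\cite{TP} is $H/4$ at $c=2$. The label
$e,h$ acts as a pseudospin $1/2$. A Bethe state of $N$ carriers has momenta
$q_j$ and pseudospin rapidities $\lambda_\alpha$, generally complex. They are
found by setting~\cite{GY}
\begin{equation}\label{bethe}
y_j=q_jL-\sum_\alpha\theta_1(q_j-\lambda_\alpha),\qquad
y_\alpha=\sum_\beta\theta_2(\lambda_\alpha-\lambda_\beta)
-\sum_j\theta_1(\lambda_\alpha-q_j)
\end{equation}
equal to $2\pi$ times integers or half-integers, where
$\theta_\ell(x)=2\arctan(2x/\ell c)$. The Gaudin matrix
$G=\partial y/\partial(q,\lambda)$ is symmetric. We consider regular states,
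meaning that the roots are finite, distinct and away from the singularities of
Eq.~(\ref{bethe}), that the wave function is nonzero, and that $\det G\ne0$.
We define $Q_a=\sum_jq_j^a$ and
\begin{equation}
M_{ab}=\sum_{j,l=1}^N q_j^a\,(G^{-1})_{jl}\,q_l^b .
\end{equation}
A common shift of all roots changes only the terms $q_jL$. Hence
$\sum_{l=1}^N(G^{-1})_{jl}=1/L$ and $M_{0a}=Q_a/L$.

Next we introduce the emission. In the dipole approximation, a state $\Psi$ of
energy $E$ has the spectrum
\begin{equation}
I(k,\omega)=\frac1L\sum_f\Big|\langle f|\int dx\,e^{-ikx}\psi_h\psi_e
|\Psi\rangle\Big|^2\delta(\omega-E+E_f),
\end{equation}
with $\omega$ measured from the bare gap. The operator $\psi_h\psi_e$ is a
pseudospin singlet, so all members of a multiplet have the same spectrum. Let
$W=L^{-1}\sum_k\int d\omega\,I$ be the total intensity, and let $\av{\cdots}$
denote the average over $k$ and $\omega$ with weight $I$. The detuning
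\begin{equation}
\Delta=\omega+E_b-k^2/2
\end{equation}
vanishes for an isolated exciton of any momentum. Its mean is the shift of the
line, and $\av{\Delta^2}-\av{\Delta}^2$ is the squared width. Our main result
is that, in every regular state with $W\neq0$,
\begin{equation}\label{main}
\av{\Delta}=\frac{S_4+c^2S_2}{2S_2},\qquad
\av{\Delta^2}=\frac{S_6+2c^2S_4+c^4S_2-18cY}{4S_2},\qquad
\av{k^2}=\frac{2(M_{04}-M_{22})}{S_2},
\end{equation}
and $W=-S_2/2c$. Here
\begin{align}
S_m&=\sum_{j,l=1}^N(G^{-1})_{jl}(q_j-q_l)^m
=\sum_{a=0}^m(-1)^a\binom{m}{a}M_{a,m-a},\\
Y&=M_{00}(M_{22}-M_{13})+M_{02}(M_{11}-M_{02})+M_{01}(M_{03}-M_{12}).
\end{align}
The ordinary centroid is $\av{\omega}=-E_b+\av{\Delta}+\av{k^2}/2$. To prove
Eq.~(\ref{main}) we write the moments as integrals over electron-hole
contacts, and then evaluate these integrals by deforming Eq.~(\ref{bethe}).

We begin with the contact of two carriers. In each ordering of the
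coordinates, the normalized antisymmetric spinor $\Psi(x_1,\dots,x_N)$ is a sum
of plane waves whose momenta are permutations of the $q_j$. The operators
$p_j=-i\partial_j$ will always act inside one ordering. Put $X=(x_1+x_2)/2$,
$r=x_2-x_1$, $P=p_1+p_2$ and $u=p_2-p_1$. At $r=0^+$, the singlet and triplet
parts of the pair obey
\begin{equation}\label{bc}
(u-ic)\Psi_s=0,\qquad \Psi_t=0 .
\end{equation}
In a Bethe state these conditions hold separately for every two plane waves
related by $p_1\leftrightarrow p_2$. They therefore remain true when any
polynomial in $P,u^2,p_3,\dots,p_N$ is applied to $\Psi$. We define
\begin{equation}
\C[F]=N(N-1)\int_{r=0^+}dX\,dx_3\cdots dx_N\;\Psi^\dagger F\,\Psi ,
\end{equation}
where barred operators in $F$ act to the left,
$\Psi^\dagger\bar p=(p\Psi)^\dagger$. We write $\C_t$ for the triplet part,
which vanishes if $F$ is even in $u$ or in $\bar u$. In particular
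$\C[1]=2LW$.

Integrations by parts in $\C$ meet the points where a third carrier crosses
the pair. There $\Psi$ vanishes, because three pseudospins have no totally
antisymmetric state. Across a plane $x_i=x_j$, the difference of the two
analytic pieces of $\Psi$ solves the free Schr\"odinger equation, and by the
contact condition it equals
$-c(x_j-x_i)\Psi|_{x_i=x_j}+O((x_j-x_i)^3)$. The gradient of $\Psi$ is thus
continuous at a triple point, and $\Psi\simeq x_1V_1+x_2V_2+x_3V_3$ with
$V_1+V_2+V_3=0$. By antisymmetry the three spinors have equal norm, so
$|V_2-V_1|^2=3|V_3|^2$. For the pair $1,2$, the spinor $V_3$ is a singlet and
$V_2-V_1$ is a triplet. Let $s=x_3-X$, and let $\jump{\cdots}$ be the piece
with $x_3$ to the right of the pair minus the piece with $x_3$ to its left.
Adding the two crossings gives, to second order,
\begin{align}
\jump{\Psi}&=-c(x_3-x_1)\Big(x_2-\frac{x_1+x_3}2\Big)V_2
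-c(x_3-x_2)\Big(x_1-\frac{x_2+x_3}2\Big)V_1\nonumber\\
&=c\Big(\frac{3r^2}8-\frac{s^2}2\Big)V_3-\frac c2\,sr\,(V_2-V_1).
\end{align}
At the triple point we therefore have $P\Psi=-p_3\Psi=iV_3$,
$u\Psi=-i(V_2-V_1)$, and
\begin{equation}\label{jumps}
\jump{P^2\Psi}=cV_3,\qquad \jump{u^2\Psi}=-3cV_3,\qquad
\jump{Pu\Psi}=-c(V_2-V_1).
\end{equation}

The factors $P-\bar P$ and $p_3-\bar p_3$ are total derivatives. Acting on an
integrand $f$, they leave the surface terms $-i\jump{f}$ and $+i\jump{f}$.
Since $\Psi^\dagger$ vanishes at triple points,
\begin{equation}\label{rule1}
\C[(P-\bar P)F]=0\quad\text{if $F$ contains no barred operator.}
\end{equation}
Now let $F$ be a linear combination of $1$, $P^2$ and $u^2$, and define
\begin{equation}
J(F)=N(N-1)(N-2)\int_{x_1=x_2=x_3}V_3^\dagger\jump{F\Psi},\qquad
\Gamma=N(N-1)(N-2)\int_{x_1=x_2=x_3}|V_3|^2 .
\end{equation}
Equation~(\ref{jumps}) gives $J(1)=0$, $J(P^2)=c\Gamma$ and
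$J(u^2)=-3c\Gamma$. The surface terms give
$\C[(P^2-\bar P^2)F]=\C[\sum_{l\ge3}(p_l^2-\bar p_l^2)F]=-J(F)$. Contacts
among the other carriers do not contribute, because $F\Psi$ obeys
Eq.~(\ref{bc}) there. Both $\Psi$ and $\Psi^\dagger$ satisfy
$(P^2+u^2)/2+\sum_{l\ge3}p_l^2=E$. Using this, and treating the triplet
surface term in the same way, we obtain
\begin{equation}\label{rule2}
\C[(P^2-\bar P^2)F]=-J(F),\qquad \C[(u^2-\bar u^2)F]=3J(F),\qquad
\C_t[(P-\bar P)P\bar uu]=-3c\Gamma .
\end{equation}

Recombination at $X$ leaves the remaining carriers with an amplitude
proportional to $\Psi_s|_{r=0}$. This function obeys the contact conditions
among those carriers, and its first derivatives are continuous at $s=0$. Hence
$k$ acts on it as $P$, and $\omega=E-H_{N-2}$ acts as $p_1^2+p_2^2$, without
additional delta functions. Thus $\Delta$ acts as $(u^2+c^2)/2$, and
\begin{equation}\label{mom}
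\av{k^2}=\frac{\C[P^2]}{\C[1]},\qquad
\av{\Delta}=\frac{\C[u^2+c^2]}{2\,\C[1]},\qquad
\av{\Delta^2}=\frac{\C[(\bar u^2+c^2)(u^2+c^2)]}{4\,\C[1]}
=\frac{\C[(u^2+c^2)^2]+9c\Gamma}{4\,\C[1]},
\end{equation}
where the last step uses Eq.~(\ref{rule2}). If $\Gamma>0$, the function
$(u^2+c^2)\Psi_s$ is discontinuous and has infinite kinetic energy, so
$\av{|\Delta|^3}=\infty$. There is then no higher integer moment of $\Delta$
to calculate.

We now evaluate Eq.~(\ref{mom}). Add $\epsilon g(q_j)$ to $y_j$ in
Eq.~(\ref{bethe}), where $g$ is a polynomial. To first order $Q_{a+1}$ changes
by $-\epsilon(a+1)M_a[g]$, with $M_a[g]=\sum_{jl}q_j^a(G^{-1})_{jl}g(q_l)$.
The deformed wave function $\Psi_\epsilon$ still obeys Eq.~(\ref{bc}). It is
no longer periodic: in the ordering $x_1<\dots<x_N<x_1+L$ it gains a factor
$e^{-i\epsilon g(p_1)}$ when the leftmost carrier is taken around the ring.
Consider the operators
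\begin{equation}
B_1=\frac1L\sum_jx_j\,g(p_j),\qquad B_2=-\frac12\sum_{j<l}\zeta(p_j,p_l).
\end{equation}
The second is used when $g(q)=\sum_l\zeta(q,q_l)$ for an antisymmetric
polynomial $\zeta$, with the $q_l$ at their undeformed values. Each operator
increases by $g(p_1)$ under the same move. Therefore
$\chi=\partial_\epsilon\Psi_\epsilon|_{\epsilon=0}+iB\Psi$ is periodic, and we
extend it to all orderings by antisymmetry. It satisfies
$\sum_jp_j^{a+1}\chi=Q_{a+1}\chi+(a+1)\kappa\Psi$, where
\begin{equation}
\kappa=\frac1L\sum_jq_j^ag(q_j)-M_a[g]\quad\text{for }B_1,\qquad
\kappa=-M_a[g]\quad\text{for }B_2 .
\end{equation}
We integrate $\Psi^\dagger\sum_j(p_j^{a+1}-\bar p_j^{a+1})\chi$ over all
coordinates. Each term contains the total derivative $p_j-\bar p_j$, so only
the contacts remain:
\begin{equation}\label{green}
(a+1)\kappa=-iN(N-1)\int_{r=0^+}\Psi^\dagger(uA_a+\bar u\bar A_a)\chi,\qquad
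uA_a+\bar u\bar A_a=\sum_{i=0}^a\big(p_1^i\bar p_1^{a-i}-p_2^i\bar p_2^{a-i}\big).
\end{equation}
Here $\bar A_a$ is $A_a$ with barred and unbarred operators exchanged, and
\begin{equation}
A_1=-1,\qquad A_2=-P-\tfrac12\bar P,\qquad
A_3=-\tfrac14\big(3P^2+2P\bar P+\bar P^2+u^2+\bar u^2\big).
\end{equation}
We have used that $Q_{a+1}$ is real, which follows from the same calculation
with $\Psi$ in place of $\chi$.

In the singlet channel of Eq.~(\ref{green}) we write
\[
uA_a+\bar u\bar A_a=(u-ic)A_a+(\bar u+ic)\bar A_a+ic(A_a-\bar A_a).
\]
The second term annihilates $\Psi_s^\dagger$. The third is a total derivative
in $X$, equal to $0$, $-\frac{ic}2(P-\bar P)$ and $-\frac{ic}2(P^2-\bar P^2)$
for $a=1,2,3$. For $a=2$ its surface term vanishes with $\Psi^\dagger$. We use
$a=3$ only with $B_1$, and then $\chi$ also vanishes at triple points. Indeed,
$\Psi_\epsilon$ vanishes there, and $B_1$ becomes symmetric in $p_1,p_2,p_3$,
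so that $B_1\Psi$ is a totally antisymmetric spinor in three labels. Only
$(u-ic)A_a$ is left in the singlet channel. In the triplet channel only
$\bar u\bar A_a$ is left. Both annihilate every part of $\chi$ that obeys
Eq.~(\ref{bc}), namely $\partial_\epsilon\Psi_\epsilon$ and the terms of
$B\Psi$ in which $B$ is symmetric in $p_1,p_2$.

For $B_1$ and $g=q^b$, the rest of $\chi$ is $(i/2L)\,r\,u\gamma_b\Psi$, where
$\gamma_b=(p_2^b-p_1^b)/(p_2-p_1)$ is even in $u$. Since
$F(u)r=rF(u)-2iF'(u)$, an operator $F(u)$ turns this into
$F'(u)u\gamma_b\Psi/L$ at $r=0$. For the triplet, $F'u$ is even in $u$ and the
result vanishes. For the singlet, $F'u=uA_a+(u-ic)u\,\partial_uA_a$ acts as
$icA_a$. Therefore
\[
(a+1)(M_{0,a+b}-M_{ab})=\frac cL\,\C[A_a\gamma_b].
\]
For $a=2$, Eq.~(\ref{rule1}) lets us drop the bar in $A_2$. For $a=b=3$ we
have $\gamma_3=(3P^2+u^2)/4$ and $J(\gamma_3)=0$, so Eqs.~(\ref{rule1}) and
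(\ref{rule2}) let us drop all bars in $A_3$. Without bars,
$A_a=-(a+1)\gamma_a/2$. We conclude that
\begin{equation}\label{Mab}
M_{ab}=M_{0,a+b}+\frac c{2L}\,\C[\gamma_a\gamma_b],\qquad a+b\le6 .
\end{equation}
For even $m\geq2$, the binomial theorem gives
$\sum_a(-1)^a\binom ma\gamma_a\gamma_{m-a}=-2u^{m-2}$. Together with
$\gamma_2=P$, this yields
\begin{equation}\label{Sm}
\C[u^{m-2}]=-\frac Lc\,S_m\quad(m=2,4,6),\qquad
\C[P^2]=\frac{2L}c\,(M_{22}-M_{04}).
\end{equation}

It remains to find $\Gamma$. For $B_2$, write $\zeta(p_1,p_2)=u\eta$. The rest
of $\chi$ is now $-(i/2)u\eta\Psi$, and $(u-ic)u$ acts on the singlet as
$u^2+c^2$. Equation~(\ref{green}) becomes
\begin{equation}
2(a+1)M_a[g]=\C[A_a(u^2+c^2)\eta]+\C_t[\bar A_a\bar uu\eta],\qquad a=1,2 .
\end{equation}
We apply this with $a=1$ and $\eta=P^2$, for which $g=Q_3+Q_2q-Q_1q^2-Nq^3$,
and with $a=2$ and $\eta=P$, for which $g=Q_2-Nq^2$. Put
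$U=\C[(u^2+c^2)P^2]+\C_t[\bar uuP^2]$. Using Eqs.~(\ref{rule1}) and
(\ref{rule2}), and $\bar A_2=-3P/2+(P-\bar P)$, we find
\begin{align}
Q_3M_{01}+Q_2M_{11}-Q_1M_{12}-NM_{13}&=-U/4,\\
Q_2M_{02}-NM_{22}&=-U/4-c\Gamma/2 .
\end{align}
The difference of these equations is $c\Gamma=2LY$. Inserting this and
Eq.~(\ref{Sm}) into Eq.~(\ref{mom}) proves Eq.~(\ref{main}).

As an independent check, consider an exciton at rest and an electron of
momentum $q$ in a long ring. The wave function is elementary~\cite{mcguire}.
At $r=0$ and $s>0$ it is proportional to $e^{iqs}-e^{-cs/2}$, with $u^2=-c^2$
in the first term and $u^2=(q+ic/2)^2$ in the second. The region $s<0$ gives
the complex conjugate contributions. Direct integration yields, to order
$1/L$,
\begin{equation}\label{check}
\av{\Delta}=\frac{q^2-3c^2/4}{cL},\qquad
\av{\Delta^2}=\frac{(q^2+c^2/4)(q^2+9c^2/4)}{2cL}.
\end{equation}
On the other hand, the roots $q$ and $\pm ic/2$ give, to leading order,
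\begin{gather*}
S_2=-c^2/L,\qquad S_4+c^2S_2=-2c(q^2-3c^2/4)/L^2,\qquad
Y=c^2(q^2+c^2/4)/2L^2,\\
S_6+2c^2S_4+c^4S_2=-2c(q^2+c^2/4)(q^2-9c^2/4)/L^2 .
\end{gather*}
With these values Eq.~(\ref{main}) reproduces Eq.~(\ref{check}).

We turn to a long wire with pair density $n$ and temperature $T$. From here on
we rely on the standard string description of the thermodynamic
limit~\cite{taka,GBL}, which was not needed for Eq.~(\ref{main}). The roots
form unbound carriers ($\sigma=f$), excitons with $q=\lambda\pm ic/2$
($\sigma=x$), and pseudospin strings ($\sigma=\ell=1,2,\dots$). Their
contributions to $Q_a$ are
\[
h_{af}=\lambda^a,\qquad h_{ax}=(\lambda+ic/2)^a+(\lambda-ic/2)^a,\qquad
h_{a\ell}=0 .
\]
With $K_\ell=\theta_\ell'/2\pi$ and $K_0=0$, the nonzero scattering kernels are
\[
K_{fx}=K_{xf}=K_1,\quad K_{xx}=K_2,\quad K_{f\ell}=-K_{\ell f}=K_\ell,\quad
K_{\ell\ell'}=\sum_{j=1}^{\min(\ell,\ell')}
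\big(K_{\ell+\ell'-2j}+K_{\ell+\ell'-2j+2}\big).
\]
The occupations $\vartheta_\sigma=1/(1+e^{\mathcal E_\sigma/T})$ follow from
Takahashi's equations
\begin{equation}
\mathcal E_\sigma=h_{2\sigma}-\mu h_{0\sigma}
+T\sum_\tau K_{\tau\sigma}*\ln\big(1+e^{-\mathcal E_\tau/T}\big),
\end{equation}
where $*$ is convolution and $\mathcal E_\ell/\ell\to0$ as $\ell\to\infty$.
The deformation $g=q^b$ adds $\epsilon h_{b\sigma}$ to the equation of each
string. Write the resulting displacement as
$-\epsilon\varphi_{b\sigma}/(2\pi L\rho^{\rm tot}_\sigma)$, where
$\rho^{\rm tot}_\sigma$ is the density of occupied and empty roots.
Linearizing the string equations and summing the change of $Q_{a+1}$ gives
\begin{equation}\label{dress}
\varphi_{b\sigma}=h_{b\sigma}
-\sum_\tau K_{\sigma\tau}*(\vartheta_\tau\varphi_{b\tau}),\qquad
M_{ab}=\sum_\sigma\int\frac{d\lambda}{2\pi}\,
\vartheta_\sigma h_{a\sigma}\varphi_{b\sigma},\qquad M_{00}=2n .
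\end{equation}
This is the familiar form of the hydrodynamic currents~\cite{GHD,BPP}.
Equations~(\ref{main}) and (\ref{dress}) determine the shift and the width at
every $n$ and $T$, and require only linear equations beyond the
thermodynamics.

At $T=0$ only excitons are present, and they fill $|\lambda|<\Lambda$. On this
interval write $(1+K_2)^{-1}=1-R$, and define
\[
r_m=\frac1{2\pi}\iint d\lambda\,d\lambda'\,R(\lambda,\lambda')\,v^m,\qquad
v=\lambda-\lambda' .
\]
Summing a function $F(q_j-q_l)$ over the members of two excitons gives
$2F(v)+F(v+ic)+F(v-ic)$. For $F(u)=u^2$, $u^2(u^2+c^2)$ and $u^2(u^2+c^2)^2$,
this equals $4v^2-2c^2$, $4v^4-8c^2v^2$ and $4v^6-22c^2v^4+10c^4v^2$,
respectively. Since $(2\Lambda-\iint R)/2\pi=n/2$, Eq.~(\ref{main}) becomes
\begin{equation}\label{T0}
\av{\Delta}=\frac{2r_4-4c^2r_2}{nc^2+4r_2},\qquad
\av{\Delta^2}=\frac{4r_6-22c^2r_4+10c^4r_2+18cY}{4nc^2+16r_2}.
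\end{equation}
Here $Y=8c^2m_{00}m_{11}+16[m_{00}(m_{22}-m_{13})+m_{02}(m_{11}-m_{02})]$,
with $m_{ab}=(2\pi)^{-1}\int d\lambda\,\lambda^a(1-R)\lambda^b$. For small
$\nu=na_B$ we have $R\simeq1/\pi c$ and $\Lambda\simeq\pi n/2$, so that
$r_2\simeq\pi^2n^4/12c$ and $Y\simeq\pi^2c^2n^4/6$. Up to relative corrections
of order $\nu$,
\begin{equation}\label{low}
\av{\Delta}=-\frac{\pi^2}{12}\,\nu^3E_b,\qquad
\av{\Delta^2}=\frac{23\pi^2}{48}\,\nu^3E_b^2,\qquad
\frac{\av{k^2}}2=\frac{\pi^2}{12}\,\nu^2E_b .
\end{equation}
The mean shift has no term of order $n$ or $n^2$. It is much smaller than the
width, which grows as $n^{3/2}$.

The shift can also be bounded at finite density. Following Yang and
Yang~\cite{YY}, we extend $R$ to all real $\lambda$ through $R+K_2R=K_2$, and
invert $1+K_2$ on the whole line. This gives $R=R_\infty+R_\infty\Pi R$, where
$\Pi$ restricts to $|\lambda|>\Lambda$. The kernel
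$R_\infty=K_1*[2c\cosh(\pi\lambda/c)]^{-1}$ is positive and has integral
$1/2$. Iteration then shows that $R\ge R_\infty>0$, and hence
$R\le K_2\le1/\pi c$. The density of exciton roots obeys
$\rho=1/\pi-K_2*\rho\ge(1-n/c)/\pi$, so $\Lambda\le\pi n/(2-\nu)$ for $\nu<2$.
We also have $r_2\le4\Lambda^4/3\pi^2c$ and $0\le r_4\le4\Lambda^2r_2$. For
$\nu\le0.6$ these estimates imply $2\Lambda^2\le c^2$, and Eq.~(\ref{T0}) gives
\begin{equation}\label{bound}
-\frac{\pi^2}{12}\,\frac{\nu^3}{(1-\nu/2)^4}\;\le\;\frac{\av{\Delta}}{E_b}
\;\le\;0 .
\end{equation}
At large $\Lambda$, the tail $R_\infty\simeq c/4\pi v^2$ makes $r_4$ grow at
least as $\Lambda^4$, while $R\le K_2$ gives $r_2=O(\Lambda^2)$. The shift is
then positive. Thus the line first moves slightly to the red, and its mean
returns to the free exciton dispersion at a finite density.

We compare this with the BGR, defined here by the centroid of the
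single-particle spectral function. The usual first-moment sum rule~\cite{HL}
places this centroid at $k^2-2cn$ at every temperature, so the mean gap moves
by $-4cn=-4\nu E_b$. At $\nu=0.15$ it has fallen by $0.6E_b$, while
Eq.~(\ref{bound}) limits the emission shift to $0.004E_b$. At $\nu=0.4$, the
end of the stable range found in the SCLA, the two numbers are $1.6E_b$ and
$0.13E_b$. For these mean energies at $T=0$, the coexistence proposed in
Ref.~\cite{TP} is therefore an exact property of the model.

Thermal excitation restores a shift linear in the density. Consider a dilute
nondegenerate gas at $T\ll E_b$, with exciton density $n_x$ and total density
$n_f$ of unbound carriers. We iterate Eq.~(\ref{dress}) once and omit the
exponentially weak recombination of two unbound carriers. The result is
\begin{equation}
\av{\Delta}\simeq-\frac{3n_f}{4c}\,(c^2-T)
+\frac{n_x}{c}\int\frac{dv\,e^{-v^2/T}}{\sqrt{\pi T}}\,
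\frac{v^2(v^2-2c^2)}{v^2+c^2}
\simeq-\frac34\,n_fa_BE_b-\frac12\,n_xa_BT .
\end{equation}
The first term is the thermal average of Eq.~(\ref{check}). An unbound carrier
thus shifts the line more than an exciton does, by a factor of order $E_b/T$.

We stress that our results concern moments summed over momentum. They do not
determine the shape or the maximum of the $k=0$ spectrum plotted in
Ref.~\cite{TP}, and a single momentum component can move more than the
average. At $T=0$, for example, the upper edge of the $k=0$ emission lies at
$2\mu\simeq-E_b+\pi^2\nu^2E_b/4$. We have not evaluated Eq.~(\ref{dress})
numerically at the temperature $E_b/2$ used there. Equal masses and the
contact potential are essential to the derivation.

In conclusion, we have found all the convergent integer moments of the
emission detuning in the contact model of a quantum wire, without selecting
diagrams. They hold in every regular Bethe state, and through the
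thermodynamic Bethe ansatz at every density and temperature. In the ground
state the mean shift is cubic in the density, and it remains a small fraction
of the binding energy after the mean gap has fallen below the exciton level.
Equation~(\ref{main}) also provides an exact test of the SCLA and its
extensions in the intermediate regime, where they have no small parameter.

\end{document}
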